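\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\mult}{mult}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lema]{Remark}
\numberwithin{equation}{section}

\title[The least index of a vector field]{The least index of a holomorphic vector field on an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
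\subjclass[2020]{Primary 32S65, 14B05; Secondary 13H15, 14C17, 32S25}
\keywords{isolated singularities, generic vector fields, GSV index, homological index,
mixed multiplicities, polar varieties}

\begin{document}

\begin{abstract}
By a theorem of Bonatti and G\'omez-Mont, the indices of the holomorphic vector fields on an
isolated singularity have a least value. We give a formula for this value on every isolated
singularity, in any dimension and codimension, and we identify all the fields that attain it.

For a hypersurface of dimension $n$, we write the GSV index as an alternating sum of mixed
multiplicities. Let $K$ be the least GSV index, and let $\mu$ and $\mu'$ be the Milnor numbers of the
germ and of a general hyperplane section. For $n$ even we prove
$\frac12(\mu+\mu')<K\le\mu+\mu'$. For surfaces the optimal lower constant is $\frac34$, and the
resulting bound implies the Dimca--Greuel inequality $3\mu\le4\tau$ for plane curves. For $n$ odd we
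prove $K\le0$ and characterize equality. We compute $K$ for the general germ of each dimension and
multiplicity.

Finally, we show that on any isolated singularity the homological and radial indices differ by the
reduced Euler characteristic of the de Rham complex. This answers a question of Ebeling, Gusein-Zade
and Seade.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(V,0)\subset(\CC^N,0)$ be a reduced analytic germ of pure dimension $n\ge1$ whose only singular
point is the origin. Bonatti and G\'omez-Mont \cite{BG} showed that the radial indices of the
holomorphic vector fields on $V$ with an isolated zero have a least value $K_{\rm rad}(V)$. A field
with this index is called \emph{generic}. For a hypersurface with Milnor number $\mu$, the least GSV
index is $K(V)=K_{\rm rad}(V)+(-1)^n\mu$.

Machado and Seade \cite{MS} proved that $K\ge1+(-1)^n\tau$, where $\tau$ is the Tjurina number. By
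their work and that of Liu and Zhang \cite{LiuZ}, equality characterizes weighted homogeneous
hypersurfaces. They also computed $K_{\rm rad}$ for curves, and for normal surfaces they reduced it to
a second minimum, that of a residual length on a resolution. They left open the description of the
generic fields in higher dimensions, the extension of their formula for curves, and the question
whether a general constant combination of generators of $\Theta=\Der_\CC(\OO_V)$ is generic. Our first
theorem answers these questions.

\begin{mainthm}\label{thmA}
Let $(V,0)$ be any isolated singularity as above.
\begin{enumerate}
\item There is a proper algebraic cone $\Delta\subset\Theta/\mm\Theta$ such that a field is generic
if and only if its class lies outside $\Delta$.
\item There is a resolution $\pi:X\to V$, with simple normal crossing exceptional divisor $E$, on
which the fields of $V$ lift and generate a locally free subsheaf $Q\subset\Theta_X(-\log E)$. On any
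such resolution, a field is generic if and only if its lift has no zero on $E$ as a section of $Q$,
and
\[
 K_{\rm rad}(V)=1+\sum_{p=1}^n(-1)^{p-1}\,\chi\bigl(\Lambda^pQ^\vee/\Omega^p_X(\log E)\bigr).
\]
\end{enumerate}
\end{mainthm}

The sheaves in this formula are supported on $E$, and no minimization remains. The proof applies to
$\Theta$ the classical blow-up of a coherent sheaf \cite{Ro}, in the way that the Nash blow-up is used
for $1$-forms.

\medskip
We next ask how large the minimum is. Let $V$ be a hypersurface, $J\subset\OO_V$ its Jacobian ideal,
and $I_v\subset\OO_V$ the ideal of components of a field $v$. We show that
\[
 \Ind_{\rm GSV}(v)=\sum_{i=0}^n(-1)^ie_i(I_v,J),
\]
where the $e_i$ are Teissier's mixed multiplicities. There is a similar formula, in terms of polar
varieties, on any isolated singularity (Theorem~\ref{thmB}). For plane curves this is the known
expression of the GSV index as a polar excess \cite{CCM}. In general it is an evaluation of the
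Gonz\'alez-Sprinberg type formula of Liao and Zhang \cite{LiaoZ}; related Segre class formulas for
isotropic sections appear in \cite{KORT}.

The advantage of this form is that the sequence $(e_i)$ is log-convex and, by Theorem~\ref{thmA},
nondecreasing when $v$ is generic. Let $\mu'$ be the Milnor number of a general hyperplane section. We
obtain (Theorem~\ref{thmC})
\[
 K\le0\quad(n\text{ odd}),\qquad\qquad \tfrac12(\mu+\mu')<K\le\mu+\mu'\quad(n\text{ even}).
\]
So in even dimension the analytic invariant $K$ is determined, up to a factor of two, by two Milnor
numbers. For surfaces we prove the sharp inequality
\[
 K\ge\tfrac34(\mu+\mu').
\]
It does not follow from $K\ge1+\tau$, since $\tau/\mu$ can be close to $2/3$ \cite{Wa}. Applied to the
surfaces $g(x,y)+u^q=0$, it gives $3\mu\le4\tau$ for every plane curve $g$. The strict form of this
last inequality was asked for by Dimca and Greuel \cite{DG} and proved by Almir\'on \cite{Al}.

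\medskip
From dimension three on, the upper bounds describe the typical germ. For the general hypersurface
singularity of multiplicity $d\ge3$ we find (Theorem~\ref{thmD})
\[
 K=\begin{cases}
 -d\lfloor d/2\rfloor,&n=1,\\
 d^2(d-2),&n=2,\\
 0,&n\ge3\text{ odd},\\
 d(d-1)^n,&n\ge4\text{ even}.
 \end{cases}
\]
In the last two cases a general Hamiltonian field is generic.

\medskip
Outside complete intersections, the role of the GSV index is played by G\'omez-Mont's homological
index \cite{GM}. Theorem~\ref{thmA} allows us to compute it on every isolated singularity:
\[
 \Ind_{\rm hom}(v)=\Ind_{\rm rad}(v)+\chi\bigl(\OO_V\xrightarrow{\dd}\Omega^1_{V,0}\xrightarrow{\dd}\cdots
 \xrightarrow{\dd}\Omega^n_{V,0}\bigr)-1
\]
(Theorem~\ref{thmE}). The same argument identifies the generalized Milnor number of Ebeling,
Gusein-Zade and Seade \cite{EGS}. They proposed comparing it with this Euler characteristic, and found
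agreement for curves and for the cone over the rational normal quartic.

\medskip
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:generic} proves Theorem~\ref{thmA}.
Sections~\ref{sec:polar} and~\ref{sec:bounds} contain the multiplicity formula and the bounds, and
Section~\ref{sec:general} treats general germs. Section~\ref{sec:hom} concerns the homological index.
The last two sections state what remains open and give an application to the Poincar\'e problem.

\section{Preliminaries}\label{sec:prelim}

We write $\OO_V$ for the local ring of $V$ at $0$, $\mm$ for its maximal ideal, and
$V^*=V\setminus\{0\}$. A \emph{field} is an element $v$ of $\Theta=\Der_\CC(\OO_V)$. The ideal
$I_v=(v(z_1),\ldots,v(z_N))$ lies in $\mm$, and it is $\mm$-primary exactly when $v$ has an isolated
zero. Lengths are denoted by $\ell$.

Our reference for indices is \cite{BSS}. The radial index is defined for every continuous vector field
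without zeros on $V^*$. It depends only on the homotopy class of the field on the link, it equals $1$
for an outward field, and it satisfies the Poincar\'e--Hopf theorem on compact varieties. If $v'$ is a
small perturbation of $v$, then
\begin{equation}\label{eq:conservation}
 \Ind_{\rm rad}(v)=\Ind_{\rm rad}(v')+\sum_{p}\Ind_{\rm PH}(v',p),
\end{equation}
where $p$ runs over the zeros of $v'$ in $V^*$ near $0$.

\medskip
By a \emph{resolution} we mean a projective map $\pi:X\to V$ from a manifold which is an isomorphism
over $V^*$ and whose reduced fibre $E=\pi^{-1}(0)$ is a simple normal crossing divisor. By Artin's
algebraization theorem \cite{Ar} and resolution of singularities, there is a projective variety
$\ol V$ whose only singular point is analytically isomorphic to $(V,0)$. We fix one. A resolution $X$
then extends to a compact manifold $\ol X\to\ol V$.

Let $F$ be a holomorphic vector bundle on $X$ that is identified with the tangent bundle outside $E$.
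We extend it to $\ol X$ by the tangent bundle. For a vector field $v$ without zeros on $V^*$, let
$o(F,v)\in\mathbb Z$ be the Euler number of $F$ on a neighbourhood of $E$, relative to the section $v$
on the boundary.

\begin{lema}\label{lem:euler}
For $F$ and $v$ as above and every line bundle $L$ on $\ol X$,
\begin{align}
 \Ind_{\rm rad}(v)&=o(F,v)+\chi(\ol V)-\int_{\ol X}c_n(F),\label{eq:euler}\\
 \int_{\ol X}c_n(F)&=\sum_{p=0}^n(-1)^p\chi(\ol X,\Lambda^pF^\vee\otimes L).\label{eq:RR}
\end{align}
Moreover,
\begin{equation}\label{eq:logGB}
 \int_{\ol X}c_n\bigl(\Theta_{\ol X}(-\log E)\bigr)=\chi(\ol V)-1.
\end{equation}
\end{lema}

\begin{proof}
Extend $v$ continuously to $\ol V\setminus\{0\}$ with finitely many zeros, of total index $\sigma$.
Then $\int c_n(F)=o(F,v)+\sigma$ and $\chi(\ol V)=\Ind_{\rm rad}(v)+\sigma$. This gives
\eqref{eq:euler}. Formula \eqref{eq:RR} follows from Hirzebruch--Riemann--Roch and the Borel--Serre
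identity $\sum_p(-1)^p\operatorname{ch}(\Lambda^pF^\vee)=c_n(F)\operatorname{td}(F)^{-1}$. By the
logarithmic Gauss--Bonnet formula, the left side of \eqref{eq:logGB} is $\chi(\ol X\setminus E)$.
\end{proof}

If $\pi$ factors through the Nash blow-up, we write $T\subset\OO_X^N$ for the Nash tangent bundle. For
an outward field, $o(T,v)$ is the local Euler obstruction $\Eu_V(0)$. Hence \eqref{eq:euler} gives,
for every $v$,
\begin{equation}\label{eq:nash}
 \Ind_{\rm rad}(v)=1+o(T,v)-\Eu_V(0).
\end{equation}

\medskip
Let $I,J\subset\OO_V$ be $\mm$-primary ideals. Choose a resolution with $I\OO_X=\OO_X(-A)$ and
$J\OO_X=\OO_X(-B)$. The mixed multiplicities are the positive integers
\[
 e_i(I,J)=-(-A)^{n-i}\cdot(-B)^i,\qquad 0\le i\le n;
\]
see \cite{Te} and \cite[Section~1.6.B]{La}. They depend only on the integral closures $\ol I$ and
$\ol J$. The extreme terms $e_0=e(I)$ and $e_n=e(J)$ are the Samuel multiplicities. The inequalities of
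Teissier and Rees--Sharp \cite{Te2,RS} state that
\begin{equation}\label{eq:convex}
 e_i^2\le e_{i-1}e_{i+1},\qquad 0<i<n.
\end{equation}
We also use Rees's theorem \cite{Re}: if $J\subset\ol I$ and $e(J)=e(I)$, then $\ol J=\ol I$.

\medskip
When $V=\{f=0\}\subset\CC^{n+1}$, we put $R=\CC\{z_1,\ldots,z_{n+1}\}$, and $J$ denotes the image in
$\OO_V$ of the Jacobian ideal $J(f)\subset R$. One has \cite{BSS,LT,Te}
\begin{equation}\label{eq:hyp}
 \begin{gathered}
 \Ind_{\rm GSV}=\Ind_{\rm rad}+(-1)^n\mu,\\
 \Eu_V(0)=1-(-1)^n\mu',\qquad e(J)=\mu+\mu'.
 \end{gathered}
\end{equation}
A field on $V$ is the restriction of an ambient field $v$ with $v(f)=kf$ for some \emph{cofactor}
$k\in R$. If $n$ is even and the ideal $I\subset R$ of components of $v$ has finite colength, then
G\'omez-Mont's formula \cite[Theorem~1]{GM} reads
\begin{equation}\label{eq:GM}
 \Ind_{\rm GSV}(v)=\tau+\ell\bigl(R/(I:k)\bigr).
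\end{equation}

\section{The generic fields and their index}\label{sec:generic}

Let $\xi_1,\ldots,\xi_s$ be a minimal set of generators of $\Theta$. It identifies $\Theta/\mm\Theta$
with $\CC^s$, and the class of $v=\sum_jh_j\xi_j$ is $h(0)$, where $h=(h_1,\ldots,h_s)$. Since the
tangent sheaf is coherent, we may shrink $V$ so that the $\xi_j$ span the tangent space at each point
of $V^*$. Then
\[
 S^*=\Bigl\{(p,a)\in V^*\times\CC^s:\ \sum_ja_j\xi_j(p)=0\Bigr\}
\]
is a vector bundle of rank $s-n$ over $V^*$. Its closure $S\subset V\times\CC^s$ is an analytic set of
pure dimension $s$. Define $\Delta\subset\CC^s$ by
\[
 S\cap(\{0\}\times\CC^s)=\{0\}\times\Delta .
\]
This fibre is nowhere dense in $S$, so $\dim\Delta<s$. As $\Delta$ is an analytic cone, it is algebraic
by Chow's theorem.

\begin{lema}\label{lem:degree}
There is an integer $\kappa$ such that the following holds for every field $v=\sum_jh_j\xi_j$.
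\begin{enumerate}
\item[(a)] If $h(0)\notin\Delta$, then $v$ has an isolated zero and $\Ind_{\rm rad}(v)=\kappa$.
\item[(b)] If $h(0)\in\Delta$ and $v$ has an isolated zero, then the map
$\varphi:S\to\CC^s$, $\varphi(p,a)=a-h(p)$, is finite at $x=(0,h(0))$, and
\[
 \Ind_{\rm rad}(v)=\kappa+\deg_x\varphi>\kappa .
\]
\end{enumerate}
\end{lema}

\begin{proof}
The zeros of $v$ on $V^*$ are the points over which the graph of $h$ meets $S$. If $h(0)\notin\Delta$,
there are none near $0$. Let $h'$ be a second map with $h'(0)\notin\Delta$. Choose a path $c_t$ from
$h(0)$ to $h'(0)$ in the connected set $\CC^s\setminus\Delta$, and put
\[
 h_t=c_t+(1-t)\bigl(h-h(0)\bigr)+t\bigl(h'-h'(0)\bigr),\qquad 0\le t\le1 .
\]
By compactness, the graphs of all the $h_t$ miss $S$ over one neighbourhood of $0$. The two fields are
therefore homotopic on a small link. This proves (a).

In case (b), the fibre $\varphi^{-1}(0)$ over a small closed neighbourhood of $0\in V$ is the single
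point $x$. So $\varphi$ is finite at $x$. Its degree is positive because $S$ has pure dimension $s$.
For small $c\in\CC^s$, put $v_c=v+\sum_jc_j\xi_j$. The zero scheme of $v_c$ on $V^*$ is isomorphic to
$\varphi^{-1}(c)\cap S^*$. For general small $c$ we have $h(0)+c\notin\Delta$, and $\varphi^{-1}(c)$
consists of $\deg_x\varphi$ reduced points of $S^*$. Thus $v_c$ has index $\kappa$ at $0$ and
$\deg_x\varphi$ nondegenerate zeros nearby. Now apply \eqref{eq:conservation}.
\end{proof}

For any resolution $\pi:X\to V$, let $Q$ be the pull-back of the tangent sheaf of $V$ modulo torsion.
It is the subsheaf of $\OO_X^N$ generated by the component vectors of the fields. When the fields lift
to $X$, it is also the subsheaf of $\Theta_X$ generated by the lifts. If $Q$ is locally free, then its
pull-back to a higher resolution is the corresponding sheaf there.

\begin{lema}\label{lem:Q}
Suppose that $Q$ is locally free. A field $v=\sum_jh_j\xi_j$ has a zero on $E$, as a section of $Q$,
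if and only if $h(0)\in\Delta$.
\end{lema}

\begin{proof}
The kernel of the surjection $\OO_X^s\to Q$ given by the $\xi_j$ is a subbundle $\widetilde S$ of
$X\times\CC^s$. It contains $S^*$ as a dense open set and maps properly to $V\times\CC^s$, so its image
is $S$. Hence $\Delta$ is the union of the fibres $\widetilde S_y$ for $y\in E$. The section $v$ vanishes
at $y\in E$ exactly when $h(0)\in\widetilde S_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Lemma~\ref{lem:degree} gives $\kappa=K_{\rm rad}(V)$ and proves (1).

Let $\widehat V$ be the closure of the graph of the map $p\mapsto S^*_p$ from $V^*$ to the Grassmannian
of $(s-n)$-planes in $\CC^s$. This is the universal modification on which the pull-back of the tangent
sheaf, modulo torsion, is locally free \cite{Ro}. It does not depend on the generators, so local flows
on $V$ lift to it. Let $X$ be obtained from $\widehat V$ by functorial resolution, followed by
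functorial principalization of the fibre over $0$ \cite[Chapter~3]{Ko}. The flows lift to $X$ and
preserve $E$. Thus $Q$ is a locally free subsheaf of $\Theta_X(-\log E)$.

Now let $X$ be any resolution with this property. The description of the generic fields follows from
(1) and Lemma~\ref{lem:Q}. In particular $o(Q,v)=0$ for $v$ generic. By \eqref{eq:euler} and
\eqref{eq:logGB},
\begin{equation}\label{eq:Kchern}
 K_{\rm rad}(V)=\chi(\ol V)-\int_{\ol X}c_n(Q)
 =1+\int_{\ol X}c_n\bigl(\Theta_{\ol X}(-\log E)\bigr)-\int_{\ol X}c_n(Q).
\end{equation}
Apply \eqref{eq:RR} to both bundles, with $L$ trivial. The inclusions
$\Omega^p_{\ol X}(\log E)\subset\Lambda^pQ^\vee$ are equalities outside $E$, and the formula follows from
the additivity of $\chi$.
\end{proof}

For a curve, $X$ is the normalization and $Q=\Theta_X(-\sum_i\alpha_ip_i)$, where $\alpha_i$ is the
least order of a lifted field at the point $p_i\in E$. The formula becomes
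$K_{\rm rad}=1+\sum_i(\alpha_i-1)$, which is \cite[Theorem~B]{MS}. The case $K_{\rm rad}=1$ was left
open there for non-planar curves with several branches.

\begin{prop}
A singular reduced curve germ is weighted homogeneous if and only if $K_{\rm rad}=1$.
\end{prop}

\begin{proof}
By \cite[Section~5.1]{MS}, a curve is weighted homogeneous if and only if some field lifts with a
simple zero on each branch and with eigenvalues in an open half-plane. So weighted homogeneity gives
$K_{\rm rad}=1$.

Conversely, if $K_{\rm rad}=1$, a generic field $\xi$ lifts with simple zeros. In suitable parameters it
is $(c_it_i\partial_{t_i})_i$, with $c_i\ne0$. Put $\xi'=(|c_i|t_i\partial_{t_i})_i$. Both derivations of
$\widetilde\OO=\bigoplus_i\CC\{t_i\}$ preserve the conductor $\mathfrak c$. In the monomial basis of
$\widetilde\OO/\mathfrak c$ they are diagonal, with eigenvalues $jc_i$ and $|jc_i|$. Hence $\xi'$ acts on
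this space as a polynomial in $\xi$, and it preserves $\OO_V/\mathfrak c$. So $\xi'$ is a field on the
curve, and its eigenvalues are positive.
\end{proof}

\section{Polar varieties and mixed multiplicities}\label{sec:polar}

For $0\le i<n$, the polar variety $P_i$ is the closure of the critical locus on $V^*$ of a general
linear map $\CC^N\to\CC^{n-i+1}$. It is empty or of codimension $i$, and $P_0=V$. We write $e(I;P_i)$
for the Samuel multiplicity of $I$ on $P_i$.

\begin{mainthm}\label{thmB}
Let $v$ be a field with an isolated zero on an isolated singularity $(V,0)$. For linear maps that are
general with respect to $v$,
\begin{equation}\label{eq:polar}
 \Ind_{\rm rad}(v)=1+\sum_{i=0}^{n-1}(-1)^i\bigl(e(I_v;P_i)-\mult_0P_i\bigr).
\end{equation}
If $V$ is a hypersurface, then
\begin{equation}\label{eq:mixed}
 \Ind_{\rm GSV}(v)=\sum_{i=0}^n(-1)^ie_i(I_v,J).
\end{equation}
\end{mainthm}

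\begin{proof}
Choose a resolution that factors through the Nash blow-up and satisfies $I_v\OO_X=\OO_X(-A)$. The
section $v$ of $T$ is the product of the canonical section $\sigma_A$ of $\OO_X(A)$ and a nowhere
vanishing section of $T(-A)$. So there is a smooth splitting $T\cong\OO_X(A)\oplus T'$ in which
$v=(\sigma_A,0)$. The relative Euler class is multiplicative, and that of $(\OO_X(A),\sigma_A)$ is dual
to $A$. Since $c(T')=c(T)/(1+A)$, we obtain
\begin{equation}\label{eq:GS}
 o(T,v)=A\cdot c_{n-1}(T')=\sum_{i=0}^{n-1}(-1)^iA\cdot(-A)^{n-1-i}\cdot c_i(T^\vee).
\end{equation}
This is the formula of \cite[Proposition~3.2]{LiaoZ}, written on $X$.

The bundle $T^\vee$ is generated by the differentials of linear forms. By Kleiman's transversality
theorem, $n-i+1$ general such sections become dependent on a reduced subspace of codimension $i$ with
no component in $E$. This subspace is the strict transform of $P_i$, and it represents $c_i(T^\vee)$.
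The $i$th term of \eqref{eq:GS} is therefore $(-1)^ie(I_v;P_i)$. Now \eqref{eq:polar} follows from
\eqref{eq:nash} and the L\^e--Teissier formula $\Eu_V(0)=\sum_{i<n}(-1)^i\mult_0P_i$ \cite{LT}.

For a hypersurface, $J\OO_X=\OO_X(-B)$ is invertible, and the partial derivatives of $f$ give an exact
sequence
\begin{equation}\label{eq:T}
 0\longrightarrow T\longrightarrow\OO_X^{n+1}\longrightarrow\OO_X(-B)\longrightarrow0 .
\end{equation}
Thus $c_i(T^\vee)=(-B)^i$, and \eqref{eq:GS} becomes $o(T,v)=\sum_{i<n}(-1)^ie_i(I_v,J)$. By
\eqref{eq:nash} and \eqref{eq:hyp},
\[
 \Ind_{\rm GSV}(v)=o(T,v)+(-1)^n(\mu+\mu')=o(T,v)+(-1)^ne_n(I_v,J).\qedhere
\]
\end{proof}

For example, take the Euler field on the cone over a smooth plane cubic. Then $I_v=\mm$ and
$\ol J=\ol{\mm^2}$, so $(e_0,e_1,e_2)=(3,6,12)$. The index is $9=1+\mu$, as expected.

\section{The bounds and their sharpness}\label{sec:bounds}

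In this section and the next, $V=\{f=0\}$ is a hypersurface.

\begin{lema}\label{lem:monotone}
If $v$ is generic, then $J\subset\ol{I_v}$, and the numbers $e_i=e_i(I_v,J)$ satisfy
$e_0\le e_1\le\cdots\le e_n$.
\end{lema}

\begin{proof}
Take a resolution as in the proof of Theorem~\ref{thmB} on which $Q\subset T$ is also locally free.
Locally on $X$ we have $f_{z_j}=\sigma_Bg_j$, where $\sigma_B$ is an equation of $B$ and some $g_j$ is a
unit. By \eqref{eq:T}, the vectors $g_i\partial_{z_j}-g_j\partial_{z_i}$ generate $T$. Hence the
Hamiltonian fields $f_{z_i}\partial_{z_j}-f_{z_j}\partial_{z_i}$ generate $T(-B)$, and $T(-B)\subset Q$.

Suppose that a component $\{t=0\}$ of $E$ has larger multiplicity in $A$ than in $B$. At its general
point, $v\in T(-A)\subset t\,T(-B)\subset t\,Q$. Then $v$ vanishes there as a section of $Q$, contrary to
Lemma~\ref{lem:Q} and Theorem~\ref{thmA}(1). So $A\le B$, which means that $J\subset\ol{I_v}$. Since
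$\OO_X(-A)$ and $\OO_X(-B)$ are globally generated,
\[
 e_{i+1}-e_i=(B-A)\cdot(-A)^{n-1-i}\cdot(-B)^i\ge0 .\qedhere
\]
\end{proof}

\begin{lema}\label{lem:suspension}
Let $g(x,y)$ define a singular reduced plane curve. There is a constant $\lambda$ such that, for all
large $q$,
\[
 K(g+u^q)\le(q-1)\tau(g)+\lambda .
\]
\end{lema}

\begin{proof}
By Saito's theorem \cite{Sa}, the ambient fields tangent to $\{g=0\}$ have a basis
$\delta=a\partial_x+b\partial_y$, $\delta'=a'\partial_x+b'\partial_y$ with $ab'-a'b=g$. Let $k,k'$ be the
cofactors. A common factor of $a$ and $b$ divides $g$. A general constant combination of the basis does
not vanish identically on any branch, and it has nonzero cofactor. So we may assume that $a,b$ are
coprime and $k\ne0$. After a general linear change of coordinates and a rescaling of $\delta'$, we may
also assume that $b,k$ are coprime. Cramer's rule gives $g_x=kb'-k'b$.

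Put $f=g+u^q$ and
\[
 v=(a+u^{q-1})\,\partial_x+b\,\partial_y+\tfrac1q(ku-g_x)\,\partial_u .
\]
Then $v(f)=kf$, and the components of $v$ generate
\[
 I=\bigl(a+u^{q-1},\ b,\ k(u-b')\bigr)\subset R=\CC\{x,y,u\}.
\]
Let $I'=(a+u^{q-1},b,u-b')$. Since $b'(0)=0$, Nakayama's lemma gives $(a+(b')^{q-1},b)=(a,b)$ for large
$q$. So $I'$ has colength $\lambda=\ell(\CC\{x,y\}/(a,b))$. The ideal $(a+u^{q-1},b,k)$ also has finite
colength, and hence so does $I$. Finally $I'\subset(I:k)$ and $\tau(f)=(q-1)\tau(g)$. Apply
\eqref{eq:GM}.
\end{proof}

\begin{mainthm}\label{thmC}
Let $(V,0)$ be an isolated hypersurface singularity of dimension $n$.
\begin{enumerate}
\item If $n$ is odd, then $K\le0$. Equality holds if and only if $I_v\subset\ol J$ for every field $v$.
\item If $n$ is even, then $\frac12(\mu+\mu')<K\le\mu+\mu'$. The upper bound is attained if
$I_v\subset\ol J$ for every field $v$.
\item If $n=2$, then $K\ge\frac34(\mu+\mu')$. Equality holds for the cone over a smooth cubic, and there
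are germs with $\mu\to\infty$ and $K/(\mu+\mu')\to\frac34$.
\end{enumerate}
\end{mainthm}

\begin{proof}
Let $v$ be generic and put $e_i=e_i(I_v,J)$, so that $e_n=\mu+\mu'$. By Theorem~\ref{thmB},
\begin{align*}
 K&=(e_0-e_1)+\cdots+(e_{n-1}-e_n)&&(n\text{ odd}),\\
 K&=(e_0-e_1)+\cdots+(e_{n-2}-e_{n-1})+e_n&&(n\text{ even}).
\end{align*}
Lemma~\ref{lem:monotone} gives both upper bounds. If $I_v\subset\ol J$, the same lemma gives
$\ol{I_v}=\ol J$. All the $e_i$ are then equal, and the upper bounds are attained.

Conversely, let $n$ be odd and $K=0$. Then $e_{n-1}=e_n$. The ratios $e_i/e_{i-1}$ are at least $1$,
and they are nondecreasing by \eqref{eq:convex}. So they all equal $1$, and $e(I_v)=e(J)$. Rees's theorem
gives $I_v\subset\ol J$. By Theorem~\ref{thmA}(1), every field is a difference of two generic fields, so
this inclusion holds for all fields.

Let $n$ be even. By \eqref{eq:convex}, $e_i\le\frac12(e_{i-1}+e_{i+1})$ for each odd $i$. Summing these
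inequalities gives $K\ge\frac12(e_0+e_n)>\frac12e_n$. If $n=2$, put $t=e_1/e_2$. Then $e_0\ge t^2e_2$, and
\[
 K=e_0-e_1+e_2\ge(t^2-t+1)\,e_2\ge\tfrac34e_2 .
\]
The Euler field on the cubic cone has index $9=\frac34\cdot12$, so equality holds there.

For the last assertion, $\mu(g+u^q)=(q-1)\mu(g)$. Lemma~\ref{lem:suspension} therefore gives, for the
germ $g+u^q$ with $q$ large,
\begin{equation}\label{eq:DG}
 \frac34\le\frac{K}{\mu+\mu'}\le\frac{\tau(g)}{\mu(g)}+\frac{\lambda}{(q-1)\mu(g)} .
\end{equation}
There are plane curves with $\tau(g)/\mu(g)$ arbitrarily close to $\frac34$ \cite{DG}. Choose such a $g$
and let $q\to\infty$.
\end{proof}

Letting $q\to\infty$ in \eqref{eq:DG} for an arbitrary $g$ gives the inequality $3\mu(g)\le4\tau(g)$
mentioned in the introduction.

\begin{remark}
The upper bounds are the indices of a general constant combination $H$ of the Hamiltonian fields.
Indeed, these fields generate the rank $n$ bundle $T(-B)$, and $\dim E=n-1$. So $H$ has no zero on $E$ as
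a section of $T(-B)$, and $\ol{I_H}=\ol J$. Write $H=\sum_jh_j\xi_j$. By Lemma~\ref{lem:degree}, the
amount by which $K$ falls below the upper bound is the Samuel multiplicity of the parameter ideal
$(a_1-h_1,\ldots,a_s-h_s)$ on the germ $(S,(0,h(0)))$, read as $0$ if this germ is empty. For $n=2$, this
expresses the colength $\rho(V)=K-\tau$ of \cite[Section~6.2]{MS} through $\mu$, $\mu'$, $\tau$ and one
multiplicity attached to $\Theta$.
\end{remark}

\section{The general germ of given multiplicity}\label{sec:general}

Let $d\ge3$, and write $f=f_d+f_{d+1}+\cdots$ with $f_j$ homogeneous of degree $j$.

\begin{mainthm}\label{thmD}
For $(f_d,f_{d+1})$ in a nonempty Zariski open set, and arbitrary higher terms,
\[
 K=-d\lfloor d/2\rfloor\quad(n=1),\qquad K=d^2(d-2)\quad(n=2).
\]
For $n\ge3$, one has $K=0$ if $n$ is odd and $K=d(d-1)^n$ if $n$ is even.
\end{mainthm}

We first specify the open set. Suppose that $f_d$ has an isolated critical point. The graded algebra
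$G=\CC[z]/J(f_d)$ is Gorenstein, with socle degree $\sigma=(n+1)(d-2)$, and it agrees with $\CC[z]$ in
degrees at most $d-2$. Let $j_0$ be the least integer $j\ge0$ with $2j+d+1>\sigma$. Thus
\[
 j_0=\lceil d/2\rceil-2\quad(n=1),\qquad j_0=d-3\quad(n=2),\qquad j_0\ge d-2\quad(n\ge3).
\]
We impose the following open condition.
\begin{enumerate}
\item[$(*)$] Multiplication by $f_{d+1}$ from $G_j$ to $G_{j+d+1}$ is injective for $j<j_0$ and
surjective for $j\ge j_0$.
\end{enumerate}
It holds for $f_d=\sum z_i^d$ and $f_{d+1}=(\sum\lambda_iz_i)^{d+1}$ with all $\lambda_i\ne0$. In that case
$G$ is the cohomology ring of $(\PP^{d-2})^{n+1}$, and $(*)$ follows from the hard Lefschetz theorem
\cite{St}. The same multiplication map governs the generic Tjurina number; compare \cite{Wa}.

Let $W\subset G_{j_0}$ be the kernel of multiplication by $f_{d+1}$. For $n\le2$ it is nonzero, because
$\dim G_{j_0+d+1}=\dim G_{\sigma-j_0-d-1}$ and $\sigma-j_0-d-1<j_0\le d-3$. For $n=1$ we also require that
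some element of $W$ be coprime to $f_d$. This is an open condition on the set where $(*)$ holds. It is
satisfied in the example above for general $\lambda_i$, since $W$ then contains
$h(\lambda_1z_1,\lambda_2z_2)$ for a fixed $h\ne0$.

Let $\eta=\sum z_i\partial_{z_i}$ be the Euler field. For plane curves, the least order given by the next
lemma is the generic Saito number studied by Genzmer \cite{Ge}.

\begin{lema}\label{lem:order}
Assume $(*)$.
\begin{enumerate}
\item[(a)] An ambient field tangent to $V$ of order $r\le d-2$ has initial part $h\eta$, where
$0\ne h\in G_{r-1}$ and $hf_{d+1}=0$ in $G$. In particular $r\ge j_0+1$.
\item[(b)] If $n\le2$ and $0\ne h\in W$, some field tangent to $V$ has initial part $h\eta$.
\end{enumerate}
\end{lema}

\begin{proof}
Put $\phi=\eta(f)-d\cdot f=f_{d+1}+2f_{d+2}+\cdots$. A field $v=k\eta-w$ satisfies $v(f)=d\cdot kf$ if and
only if
\begin{equation}\label{eq:kphi}
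 w(f)=k\phi .
\end{equation}
Every tangent field has this form, with $k$ equal to its cofactor divided by $d$.

(a) Here $k$ has order at least $r-1$ and $w$ has order at least $r$. In degree $r+d-1$, equation
\eqref{eq:kphi} reads $w_r(f_d)=0$. The partial derivatives of $f_d$ form a regular sequence, so they
have no nonzero syzygy of degree less than $d-1$. Hence $w_r=0$, and the initial part of $v$ is $h\eta$
with $h=k_{r-1}\ne0$. In degree $r+d$ the equation reads $w_{r+1}(f_d)=hf_{d+1}$.

(b) Let $\mathfrak n$ be the maximal ideal of $R$. Surjectivity on $G_{j_0+1}$ and Nakayama's lemma give
\[
 \mathfrak n^{j_0+d+2}=\phi\,\mathfrak n^{j_0+1}+J(f)\,\mathfrak n^{j_0+3}.
\]
Write $hf_{d+1}=w'(f_d)$, with $w'$ homogeneous of degree $j_0+2$. Then $h\phi-w'(f)$ lies in
$\mathfrak n^{j_0+d+2}$. So it equals $k'\phi+w''(f)$, where $k'$ has order at least $j_0+1$ and $w''$ has
order at least $j_0+3$. The pair $k=h-k'$, $w=w'+w''$ solves \eqref{eq:kphi}.
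\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The partial derivatives of $f_d$ have no common projective zero. Hence $\ol J=\ol{\mm^{d-1}}$ and
$e(J)=d(d-1)^n$.

If $n\ge3$, Lemma~\ref{lem:order}(a) shows that every field has order at least $d-1$. Then
$I_v\subset\ol J$ for all $v$, and Theorem~\ref{thmC} applies.

If $n=1$, every field has order at least $j_0+1$, so $e(I_v)\ge d(j_0+1)$. Equality holds for a field
with initial part $h\eta$, where $h\in W$ is coprime to $f_d$. By \eqref{eq:mixed},
\[
 K=d(j_0+1)-d(d-1)=-d\lfloor d/2\rfloor .
\]

Let $n=2$. All fields have order at least $d-2$, and some field has order exactly $d-2$. That field is a
difference of two generic fields. So there is a generic field $v$ with initial part $h\eta$, where
$h\ne0$ has degree $d-3$. We have $I_v+\mm^{d-1}=h\mm+\mm^{d-1}$, and $\mm^{d-1}\subset\ol{I_v}$ by
Lemma~\ref{lem:monotone}. Therefore
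\[
 \ol{I_v}=\ol{\mm\,\mathfrak a},\qquad \mathfrak a=(h)+\mm^{d-2}.
\]
Since $f_d$ is irreducible, it is coprime to $h$. For a general linear form $l$, the forms $f_d,h,l$ have
no common projective zero. So $\mathfrak a$ and $(h,l^{d-2})$ generate the same ideal on the blow-up of
$\mm$. It follows that $e(\mathfrak a)=d(d-2)(d-3)$. Restricting to $\{l=0\}$ gives
$e_1(\mathfrak a,\mm)=d(d-3)$. For $d=3$ the ideal $\mathfrak a$ is trivial, and both numbers are read as $0$.
By bilinearity,
\begin{align*}
 e_0(I_v,J)&=e(\mm)+2e_1(\mathfrak a,\mm)+e(\mathfrak a)=d(d^2-3d+1),\\
 e_1(I_v,J)&=(d-1)\bigl(e(\mm)+e_1(\mathfrak a,\mm)\bigr)=d(d-1)(d-2),\\
 e_2(I_v,J)&=d(d-1)^2 .
\end{align*}
The alternating sum is $d^2(d-2)$.
\end{proof}

\section{The homological index and the de Rham complex}\label{sec:hom}

We return to an arbitrary isolated singularity. All complexes of K\"ahler differentials below consist of
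the modules $\Omega^p_{V,0}$ with $0\le p\le n$, and $\Omega^p$ is counted with the sign $(-1)^p$. For a
field $v$ and a holomorphic $1$-form $\omega$ with isolated zeros, the homological indices of
\cite{GM,EGS} are
\[
 \Ind_{\rm hom}(v)=\chi(\Omega^\bullet_{V,0},\iota_v),\qquad
 \Ind_{\rm hom}(\omega)=(-1)^n\chi(\Omega^\bullet_{V,0},\omega\wedge).
\]
The radial index of $\omega$ is normalized as in \cite{EGS}, so that the indices of a $1$-form on
$\ol V$ add up to $(-1)^n\chi(\ol V)$. By \cite[Proposition~4.1]{EGS}, the difference
\[
 \nu(V)=\Ind_{\rm hom}(\omega)-\Ind_{\rm rad}(\omega)
\]
does not depend on $\omega$. This is the \emph{generalized Milnor number} of $V$.

\begin{mainthm}\label{thmE}
The de Rham complex $(\Omega^\bullet_{V,0},\dd)$ has finite-dimensional cohomology. Let $\chi_{\rm dR}$ be
its Euler characteristic. For every field $v$ with an isolated zero,
\[
 \Ind_{\rm hom}(v)-\Ind_{\rm rad}(v)=\chi_{\rm dR}-1=(-1)^n\nu(V).
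\]
In particular, the least homological index is $K_{\rm rad}(V)+\chi_{\rm dR}-1$, and it is attained exactly
by the generic fields.
\end{mainthm}

The proof compares each of the three complexes with an exact complex on a resolution. For curves and
$1$-forms, a comparison with the normalization was used in \cite{EGS}.

\begin{lema}\label{lem:compare}
For $0\le p\le n$, let $\mathcal A^p$ and $\mathcal B^p$ be coherent sheaves on $\ol V$ and $\ol X$. Let
$\mathcal A^p\to\pi_*\mathcal B^p$ be $\OO$-linear maps that are isomorphisms outside $0$. Suppose that, near $0$
and near $E$, these sheaves carry $\CC$-linear differentials, all of degree $1$ or all of degree $-1$, which
commute with the maps. If $\mathcal B^\bullet$ is exact at every point of $E$, then the stalk complex
$\mathcal A^\bullet_0$ has finite-dimensional cohomology, and
\[
 \chi(\mathcal A^\bullet_0)=\sum_p(-1)^p\bigl(\chi(\ol V,\mathcal A^p)-\chi(\ol X,\mathcal B^p)\bigr).
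\]
\end{lema}

\begin{proof}
Compute $R\pi_*$ with Godement resolutions, which are functorial for $\CC$-linear maps. Let $C^p$ be the
cone of $\mathcal A^p\to R\pi_*\mathcal B^p$. Its cohomology sheaves are coherent and supported at $0$, and
$\chi(C^p_0)=\chi(\ol X,\mathcal B^p)-\chi(\ol V,\mathcal A^p)$. The stalks $C^p_0$ form a double complex whose
total complex is the cone of $\mathcal A^\bullet_0\to(R\pi_*\mathcal B^\bullet)_0$. By proper base change the target
is $R\Gamma(E,\mathcal B^\bullet|_E)$, where the restriction is topological, so it is acyclic. The total complex
is therefore quasi-isomorphic to $\mathcal A^\bullet_0[1]$. Filtering by $p$ shows that it has
finite-dimensional cohomology and Euler characteristic $\sum_p(-1)^p\chi(C^p_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Put $\chi_\Omega=\sum_{p=0}^n(-1)^p\chi(\ol V,\Omega^p_{\ol V})$. We show that all three numbers in the statement
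equal $\chi_\Omega-\chi(\ol V)$. Choose a resolution that carries the Nash bundle $T$ and on which $Q\subset T$
is locally free. There are natural maps $\Omega^p_{\ol V}\to\pi_*\Lambda^pT^\vee\to\pi_*\Lambda^pQ^\vee$.

\smallskip\noindent\emph{Vector fields.}
Let $v$ be generic. By Lemma~\ref{lem:Q} it has no zero on $E$ as a section of $Q$, so the Koszul complex
$(\Lambda^\bullet Q^\vee,\iota_v)$ is exact along $E$. Lemma~\ref{lem:compare}, \eqref{eq:RR} and
\eqref{eq:euler} give
\[
 \Ind_{\rm hom}(v)=\chi_\Omega-\int_{\ol X}c_n(Q)=\chi_\Omega-\chi(\ol V)+\Ind_{\rm rad}(v).
\]
Any field with an isolated zero has arbitrarily small generic perturbations $v+\sum_jc_j\xi_j$. The
homological index obeys the same law \eqref{eq:conservation} as the radial index \cite{GM,GG}. So the
difference of the two indices is the same for all fields.

\smallskip\noindent\emph{One-forms.}
The rank $n$ bundle $T^\vee$ is generated by the $\dd z_j$, and $\dim E=n-1$. So for a general linear form
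$l$, the section $\omega=\dd l$ of $T^\vee$ has no zero on $E$. The complex $(\Lambda^\bullet T^\vee,\omega\wedge)$
is then exact along $E$. Lemma~\ref{lem:compare} and \eqref{eq:RR} give
\[
 (-1)^n\Ind_{\rm hom}(\omega)=\chi_\Omega-\int_{\ol X}c_n(T).
\]
Extend $\omega$ continuously to $\ol V\setminus\{0\}$ with finitely many zeros. Their total index is
$\int c_n(T^\vee)$, so $(-1)^n\Ind_{\rm rad}(\omega)=\chi(\ol V)-\int c_n(T)$. Subtracting, we get
$(-1)^n\nu(V)=\chi_\Omega-\chi(\ol V)$.

\smallskip\noindent\emph{The de Rham complex.}
Let $\mathcal A^0$ be the ideal sheaf of $0$, let $\mathcal A^p=\Omega^p_{\ol V}$ for $p\ge1$, and let
$\mathcal B^p=\Omega^p_{\ol X}(\log E)(-E)$. The sections of $\mathcal B^p$ are the holomorphic $p$-forms that
restrict to zero on each component of $E$. So pull-back maps $\mathcal A^p$ to $\pi_*\mathcal B^p$. The complex
$(\mathcal B^\bullet,\dd)$ resolves the extension by zero of the constant sheaf on $\ol X\setminus E$, and it is
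therefore exact along $E$. By \eqref{eq:RR} with $L=\OO(-E)$ and by \eqref{eq:logGB}, we have
$\sum_p(-1)^p\chi(\mathcal B^p)=\chi(\ol V)-1$. Lemma~\ref{lem:compare} now gives the finiteness assertion and
\[
 \chi_{\rm dR}-1=\chi(\mathcal A^\bullet_0)=(\chi_\Omega-1)-\bigl(\chi(\ol V)-1\bigr).\qedhere
\]
\end{proof}

\section{Further questions}

Two extremal problems are not settled here.
\begin{enumerate}
\item For even $n\ge4$, we do not know the largest constant $c_n$ with $K\ge c_n(\mu+\mu')$.
Theorem~\ref{thmC} and the cone over a smooth cubic give
\[
 \tfrac12\le c_n\le\tfrac13(2+2^{-n}).
\]
For $n=2$ the upper value is the correct one.
\item The lower bounds of Theorem~\ref{thmC} improve on $1+\tau$ only when $\tau$ is well below
$\mu+\mu'$. They do not prove the even-dimensional gap conjecture of \cite{MS}.
\end{enumerate}

\section{A global consequence}

Soares \cite{So} proved that a smooth hypersurface invariant under a foliation by curves of degree $r$ on
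projective space has degree at most $r+1$. For singular plane curves, Brunella \cite{Br} showed that the
obstruction to a bound of this kind is the negativity of GSV indices. Theorem~\ref{thmD} removes this
obstruction for general singularities in odd dimension $n\ge3$, with no non-dicriticality assumption on
the foliation.

\begin{cor}
Let $n\ge3$ be odd, and let $V\subset\PP^{n+1}$ be a hypersurface of degree $d$ with isolated
singularities. Suppose that $K=0$ at each singular point; this holds at nodes and at the general points of
any multiplicity described in Theorem~\ref{thmD}. If $V$ is invariant under a foliation by curves of degree
$r\ge1$ with finitely many singular points on $V$, then $d\le r+1$.
\end{cor}

\begin{proof}
At a node, $J=\mm$, so $K=0$ by Theorem~\ref{thmC}(1). The foliation is a section of
$T\PP^{n+1}\otimes\OO(r-1)$ tangent to $V$. The sum of its GSV indices on $V$, including the
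Poincar\'e--Hopf indices at smooth points, is the degree of the top Chern class of the virtual tangent
bundle of $V$ twisted by $\OO(r-1)$ \cite{Su}. With $a=d-1$, this number is
\[
 \sum_{j=0}^n\bigl(1-(-a)^{j+1}\bigr)r^{n-j}
 =\sum_{j=0}^nr^j-a(a-r)\bigl(a^{n-1}+a^{n-3}r^2+\cdots+r^{n-1}\bigr).
\]
By hypothesis, every local index is nonnegative. If $a\ge r+1$, the right side is at most
$\sum_jr^j-(r+1)^n$, which is negative. Hence $a\le r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} P. Almir\'on, \emph{On the quotient of Milnor and Tjurina numbers for two-dimensional
isolated hypersurface singularities}, Math. Nachr. 295 (2022).

\bibitem{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings},
Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem{BG} C. Bonatti and X. G\'omez-Mont, \emph{The index of holomorphic vector fields on singular
varieties I}, Ast\'erisque 222 (1994), 9--35.

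\bibitem{BSS} J.-P. Brasselet, J. Seade and T. Suwa, \emph{Vector fields on singular varieties},
Lecture Notes in Math. 1987, Springer, 2009.

\bibitem{Br} M. Brunella, \emph{Some remarks on indices of holomorphic vector fields},
Publ. Mat. 41 (1997), 527--544.

\bibitem{CCM} F. Cano, N. Corral and R. Mol, \emph{Local polar invariants for plane singular
foliations}, arXiv:1508.06882.

\bibitem{DG} A. Dimca and G.-M. Greuel, \emph{On $1$-forms on isolated complete intersection curve
singularities}, J. Singul. 18 (2018), 114--118.

\bibitem{EGS} W. Ebeling, S. M. Gusein-Zade and J. Seade, \emph{Homological index for $1$-forms and a
Milnor number for isolated singularities}, Internat. J. Math. 15 (2004), 895--905.

\bibitem{Ge} Y. Genzmer, \emph{The Saito module and the moduli of a germ of curve in $(\CC^2,0)$},
arXiv:2009.09194.

\bibitem{GG} L. Giraldo and X. G\'omez-Mont, \emph{A law of conservation of number for local Euler
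characteristics}, Contemp. Math. 311 (2002), 251--259.

\bibitem{GM} X. G\'omez-Mont, \emph{An algebraic formula for the index of a vector field on a
hypersurface with an isolated singularity}, J. Algebraic Geom. 7 (1998), 731--752.

\bibitem{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166,
Princeton Univ. Press, 2007.

\bibitem{KORT} M. Kool, J. Oh, J. V. Rennemo and R. P. Thomas, \emph{A Hopf index for isotropic sections
of orthogonal bundles}, arXiv:2502.13050.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LT} L\^e D. T. and B. Teissier, \emph{Vari\'et\'es polaires locales et classes de Chern des
vari\'et\'es singuli\`eres}, Ann. of Math. 114 (1981), 457--491.

\bibitem{LiaoZ} X. Liao and X. Zhang, \emph{Microlocal indices and Chern classes of foliations},
arXiv:2512.13126.

\bibitem{LiuZ} J. Liu and X. Zhang, \emph{Criteria for weighted homogeneity via logarithmic vector
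fields}, arXiv:2606.29886.

\bibitem{MS} D. da Silva Machado and J. Seade, \emph{Generic vector fields on isolated complex
hypersurface germs}, arXiv:2605.09210.

\bibitem{Re} D. Rees, \emph{$\mathfrak a$-transforms of local rings and a theorem on multiplicities of
ideals}, Proc. Cambridge Philos. Soc. 57 (1961), 8--17.

\bibitem{RS} D. Rees and R. Y. Sharp, \emph{On a theorem of B. Teissier on multiplicities of ideals in
local rings}, J. London Math. Soc. (2) 18 (1978), 449--463.

\bibitem{Ro} H. Rossi, \emph{Picard variety of an isolated singular point}, Rice Univ. Studies 54
(1968), 63--73.

\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{So} M. G. Soares, \emph{The Poincar\'e problem for hypersurfaces invariant by one-dimensional
foliations}, Invent. Math. 128 (1997), 495--500.

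\bibitem{St} R. P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property},
SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\bibitem{Su} T. Suwa, \emph{Indices of vector fields and residues of singular holomorphic foliations},
Hermann, 1998.

\bibitem{Te} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney},
Ast\'erisque 7--8 (1973), 285--362.

\bibitem{Te2} B. Teissier, \emph{Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es},
appendix to a paper of D. Eisenbud and H. Levine, Ann. of Math. 106 (1977), 38--44.

\bibitem{Wa} J. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities},
Compositio Math. 55 (1985), 269--288.

\end{thebibliography}

\end{document}
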